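# What Does Market Demand Reveal about Habits? Identifying the Distribution of Dynamic Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effects of taxing a habit-forming attribute depend on how habits and patience are distributed across consumers. With static quasi-linear preferences, total sales cannot distinguish a heterogeneous population from a single consumer. I show that habit formation reverses this conclusion. In a smooth and stable habits-over-characteristics model, market demand identifies the joint distribution of discount factors and dynamic willingness-to-pay schedules, up to unavoidable normalisations of scale and location. The result allows any number of habit-forming characteristics and infinite-dimensional heterogeneity. It requires only that individual preferences satisfy a generic condition. One sufficiently rich infinite time series of prices and total sales suffices. Market data therefore determine the distribution of the errors made by static valuation.

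## 1 Introduction

A tax on sugar, nicotine or alcohol falls on people who differ in the strength of their habits and in how far ahead they look. For one consumer, the effect ends when the tax ends. For another, most of it comes later. The welfare cost of the tax, and the way that cost is shared, depend on the distribution of these differences.

Auer (2026) shows that when characteristics are habit forming, willingness to pay (WTP) includes a continuation value, so static counterfactuals can be wrong. Her revealed-preference test asks, one household at a time, whether some dynamic preference fits the data. It does not recover that preference. She finds that her data barely restrict the discount factor, and she lists richer unobserved heterogeneity among the open directions. Applied work that needs a counterfactual has often fitted a single consumer to aggregate sales (Becker, Grossman and Murphy, 1994).

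This paper asks how much of the distribution of dynamic preferences survives aggregation. The static benchmark is discouraging. Every static quasi-linear population has a representative consumer, so its market demand cannot even show that consumers differ.

The first contribution is to prove that, with habits, essentially the whole distribution survives. Each consumer has her own discount factor and her own nonparametric felicity over current and lagged characteristics. The analyst observes only total purchases, at prices in a neighbourhood of a baseline. If individual preferences satisfy a generic condition, two populations of habitual consumers have the same market demand exactly when they have the same size-weighted distribution of preferences. There is no restriction on the number of types or on the dimension of heterogeneity.

The second contribution is to isolate the source of identification. The effect of an early price change reaches later dates through the habit. An intervening price episode strengthens or weakens that effect by a factor specific to the consumer, and the factors from successive episodes multiply. Mean demand therefore contains moments of every order. I show that these factors generically determine the consumer's preferences.

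The third contribution concerns policy. Market demand identifies the distribution of the errors made by static valuation, jointly with discount factors and deadweight losses. Habits cannot cancel in the aggregate, and a representative habitual consumer exists only when everyone has the same type.

These are results about identification from exact data. They assume foreseen prices, interior choices and stable dynamics, and they give no rate of estimation.

Section 2 sets out the model and states the theorem. Section 3 gives its corollaries, and Section 4 concludes. Proofs are in Appendix A.

**Related work.** The model belongs to the rational addiction tradition of Becker and Murphy (1988). Crawford (2010) characterises its revealed-preference content for goods, and Auer (2026) does so for characteristics. Those results concern finitely many choices by one consumer. I use richer price variation and stronger smoothness assumptions, but no individual data.

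The closest precedent is the disaggregation of linear dynamics. Robinson (1978) and Granger (1980) relate the moments of a random autoregressive coefficient to observable dynamics. Lewbel (1994) shows that aggregate lags identify the distribution of that coefficient. I use their moment argument. What is new is the passage from a distribution of scalars to a distribution of nonlinear, multivariate, forward-looking preferences.

In static demand, Hausman and Newey (2016) show that unrestricted heterogeneity obstructs identification even when the whole cross-sectional distribution of demand is observed. Positive results from market data restrict the form of preferences. Examples are the random-coefficient models of Dunker, Hoderlein and Kaido (2022) and the simplex domains of Sandomirskiy and Ushchev (2024). To my knowledge, no earlier result identifies a distribution over a generic nonparametric class of preferences from the response of mean demand to prices.

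Using a common input to generate a separating algebra of functions is familiar from ensemble observability, where the individual systems have a known structure (Chen, 2018, 2019). My stability condition follows Araujo and Scheinkman (1977), and Lemma A.2 adapts standard asymptotic summation (Benzaid and Lutz, 1987). The alternating sum in the main proof is a Capelli polynomial. I also use the theorems of Sternberg (1958) and Formanek (1972), which are stated where needed.

## 2 Model

There are $d\ge1$ habit-forming characteristics. A consumer has a discount factor $\beta\in(0,1)$, a compact convex consumption set $\mathcal Z\subset\mathbb R^d$, and an initial habit $z_0\in\mathcal Z$. Her felicity $u$ is concave and $C^\infty$ near $\mathcal Z\times\mathcal Z$. She foresees prices and solves

$$
\max_{z_1,z_2,\ldots\in\mathcal Z}\ \sum_{t\ge1}\beta^{t-1}\big[u(z_t,z_{t-1})-p_t'z_t\big]. \tag{1}
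$$

The spot prices $p_t$ are common to all consumers. They lie in a closed ball $P$ centred at a baseline $\bar p$, and the ball may be arbitrarily small.

This is an infinite-horizon version of Auer's quasi-linear model. Suppose goods carry fixed pre-tax prices plus a charge $p_t$ on their habit-forming content. Then $u(z,x)$ is the highest felicity, net of pre-tax spending, from a basket with content $z$ when lagged content is $x$. All other characteristics have been maximised out.

*Dynamic WTP* is contemporaneous marginal value plus continuation value:

$$
W(x,z,y)=u_1(z,x)+\beta u_2(y,z).
$$

Interior choices satisfy

$$
W(z_{t-1},z_t,z_{t+1})=p_t. \tag{2}
$$

Write $A=-D_zW(x,z,y)$ for curvature and $B(z,x)=D_xu_1(z,x)$ for the habit effect.

**Assumption 1.** There are constants $M<\infty$ and $\kappa\in(0,1)$, common to all consumers, such that for all $x,z,y\in\mathcal Z$ and $p\in P$:

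1. The equation $W(x,\cdot,y)=p$ has a solution in the interior of $\mathcal Z$.
2. $A\succeq I/M$ and $\|A^{-1}B(z,x)\|+\beta\|A^{-1}B(y,z)'\|\le\kappa$.
3. The norm $|z|$ and the second and third derivatives of $u$ are bounded by $M$.
4. Either $B\equiv0$, and the consumer is *static*, or $B$ is everywhere invertible, and she is *habitual*.

I maintain this assumption throughout. Part 2 makes the effect of a price change fade over time. Habits may be reinforcing, satiating or cyclical, and arbitrarily weak. For example, take a strictly concave quadratic felicity with invertible $B$ and slack in part 2. With suitable $\mathcal Z$, $P$ and $M$, every smooth felicity that is $C^3$-close to it is admissible.

> **Lemma 2.1 (Demand).** For every $p\in P^{\mathbb Z}$, equation (2) has a unique solution $z(p)\in\mathcal Z^{\mathbb Z}$. Problem (1) has a unique solution, which at date $t$ is within $2M\kappa^t$ of $z_t(p)$.

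*Proof:* See Appendix A. ∎

### 2.1 Market demand and types

A *policy* is a price path in the interior of $P$ that equals $\bar p$ at all but finitely many dates. I also write $\bar p$ for the constant path, and $\bar z$ for the consumer's steady state under it.

A *population* is a finite measure $\mu$ on a standard Borel space of consumers with measurable primitives. Its *market demand* is the function on policies

$$
Z(p)=\int z_0(p)\,d\mu .
$$

Here $z_0(p)$ is the date-0 entry of the two-sided path. Sales at other dates are obtained by shifting the policy. By Lemma 2.1, $Z(p)$ is the limit of actual sales when the policy is scheduled far ahead, whatever the initial habits.

Two features are necessarily invisible in $Z$. It cannot distinguish one consumer from two copies of half her scale. Nor can it detect constant shifts of individual demands that sum to zero. The following definition removes both.

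**Definition 2.1 (Size and type).** A consumer's *size* is $\sigma=-\operatorname{tr}\,(\partial z_0/\partial p_0)(\bar p)>0$. Her *type* is

$$
\theta=(\beta,\hat z),\qquad \hat z(p)=\frac{z_0(p)-\bar z}{\sigma}.
$$

The *type distribution* $\nu_\mu$ assigns to each set of types the total size of the habitual consumers whose types lie in it.

A type contains the nonlinear response to every policy. By (2), it gives dynamic WTP at every attained consumption triple, with consumption measured from $\bar z$ in units of $\sigma$. These triples fill a neighbourhood of the steady state, because (2) supplies prices that support any small, temporary deviation.

### 2.2 Regular habits

At constant prices, a habitual consumer returns to her steady state according to $z_t-\bar z\approx\Lambda(z_{t-1}-\bar z)$. Let $\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $\Lambda$, with multiplicity. The characteristic roots of (2) are

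$$
\omega=\big(\lambda_1,\ldots,\lambda_d,(\beta\lambda_1)^{-1},\ldots,(\beta\lambda_d)^{-1}\big).
$$

Nonlinearity produces harmonics of these roots. Under (R1) below, equation (2) at constant prices has a formal solution

$$
z_t=\bar z+\sum_{\alpha\in\mathbb N^{2d},\ |\alpha|\ge1}c_\alpha\,\epsilon^\alpha(\omega^{\alpha})^t \tag{3}
$$

with non-zero first-order coefficients. It is unique up to rescaling the amplitudes $\epsilon_1,\ldots,\epsilon_{2d}$.

**Definition 2.2 (Regularity).** A habitual consumer is *regular* if:

- **(R1)** $\beta^{n_0}\lambda_1^{n_1}\cdots\lambda_d^{n_d}\ne1$ for every non-zero integer vector $(n_0,\ldots,n_d)$;
- **(R2)** $c_\alpha\ne0$ whenever $1\le|\alpha|\le3d^2+2$.

A population is *regular* if almost every consumer is either static or regular.

Thus the roots satisfy no exact multiplicative relation, and no harmonic up to the stated order is missing.

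> **Proposition 2.1 (Genericity).** Regularity of a habitual consumer depends only on $\beta$ and the derivatives of $u$ at $(\bar z,\bar z)$ of orders $2,\ldots,3d^2+3$. For every $\beta$, it fails only on a Lebesgue-null set of these derivatives.

*Proof:* See Appendix A. ∎

For instance, a population is regular if, among habitual consumers, these derivatives have a density conditional on $\beta$. Regularity is a condition on each consumer separately. It does not require types to be separated from one another or from the exceptional set.

### 2.3 Identification from market demand

> **Theorem 2.1.** Let $\mu$ and $\tilde\mu$ be regular populations. The following statements are equivalent:
>
> **(A)** Their market demands differ by a constant.
>
> **(B)** $\nu_\mu=\nu_{\tilde\mu}$, and the total demands of their static consumers differ by a constant.
>
> Moreover, $\nu_\mu=\nu_{\tilde\mu}$ already follows if the responses to past prices, $\partial Z/\partial p_s$ for $s<0$, agree at every policy.

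*Proof:* See Appendix A. ∎

Static consumers merge into one demand curve, as they always do. Habitual consumers of different types never merge. The whole joint distribution of their discount factors and WTP schedules is identified.

**Example: one characteristic.** Let $d=1$. A small tax lowers a consumer's demand $n$ periods later by $\sigma\lambda^n$ per unit of tax. The market responses $\int\lambda^n\,d\nu_\mu$ are moments, so they identify the distribution of $\lambda$. This is the linear argument.

Now place a price episode $p$ between the tax and the measurement date. The episode moves the consumer to a region where her habit has a different strength. This multiplies the lingering effect of the tax by a factor $\tau_\theta(p)$. With $k$ widely spaced episodes, the market response is approximately

$$
\int\lambda^n\,\tau_\theta(p^1)\cdots\tau_\theta(p^k)\,d\nu_\mu(\theta).
$$

These are the mixed moments of the random function $\tau_\theta$.

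Three difficulties separate this calculation from a proof. The approximation errors of persistent consumers can exceed the entire response of less persistent ones. With several characteristics, roots can be complex and the factors are non-commuting matrices. Finally, $\tau_\theta$ must be shown to determine $\theta$.

The proof handles the first by studying the most persistent types on which two populations differ. It handles the second by combining price paths so that the matrix products become scalars. The third is Lemma A.4.

### 2.4 What market demand cannot reveal

Regularity cannot simply be dropped. Consider the subtractive habit $u(z,x)=v(z-\gamma x)$ with $d=1$ and $0<\gamma<1$. As in Spinnewyn (1981), a change of variables makes this model static. With $f=(v')^{-1}$, demand is

$$
z_t=\sum_{i\ge0}\gamma^i f\Big(\sum_{j\ge0}(\beta\gamma)^jp_{t-i+j}\Big).
$$

This is linear in $f$. Among consumers with the same $(\beta,\gamma)$, only the mean of $f$ matters. Similarly, if felicity is additive across two characteristics and $\beta$ is common, market demand cannot reveal how the two components are paired. Both families are irregular, as are exactly quadratic felicities.

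The division of WTP into its two components also remains unidentified. Adding $c'(\beta z-x)$ to $u(z,x)$ raises contemporaneous marginal value by $\beta c$ and lowers continuation value by the same amount. No choice changes. The counterfactuals below do not depend on this division.

## 3 Corollaries for measurement and policy

Populations are regular throughout this section.

### 3.1 A single time series

Call a price sequence $(p^*_t)_{t\ge1}$ in $P$ *rich* if, for every policy $p$ and every $n$, infinitely many dates $t$ satisfy $|p^*_{t+s}-p_s|<1/n$ for all $|s|\le n$. Independent draws from a distribution with full support on $P$, announced in advance, are almost surely rich.

> **Corollary 3.1.** A rich price sequence and the total sales it generates identify $\nu_\mu$. Initial habits may be unobserved and correlated with preferences.

*Proof:* See Appendix A. ∎

### 3.2 The errors of static valuation

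Suppose consumption causes an external cost $h'z_t$, and let $p$ be a tax levied only at date 0. A static evaluation that matches the immediate response counts $h'(z_0(p)-\bar z)$. It omits

$$
\mathrm{Err}(p)=\sum_{t\ne0}h'\big(z_t(p)-\bar z\big).
$$

For any policy, the consumer's loss of surplus net of tax payments, valued at date 0, is

$$
\mathrm{DWL}(p)=\sum_t\beta^t(p_t-\bar p)'\int_0^1\big[z_t(\bar p+a(p-\bar p))-z_t(p)\big]\,da .
$$

When discount factors differ, the total loss cannot be computed by inserting market demand into this formula.

> **Corollary 3.2.** Market demand identifies the size-weighted share of static consumers. Among habitual consumers, it identifies the size-weighted joint distribution of $\beta$, $\mathrm{Err}(p)/\sigma$ and $\mathrm{DWL}(p)/\sigma$ across policies. In particular, it identifies the total deadweight loss borne by any measurable group of habitual types.

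*Proof:* See Appendix A. ∎

### 3.3 Representative consumers

> **Corollary 3.3.** If market demand never responds to past prices, then almost every consumer is static. If it equals, up to a constant, the demand of one regular consumer, then almost every consumer has that consumer's type.

*Proof:* See Appendix A. ∎

A static model is therefore exact for the market only when it is exact for almost every individual.

## 4 Conclusion

Habit formation makes valuation harder to interpret, but it also makes heterogeneity observable. For generic stable preferences, total sales determine the distribution of discount factors and dynamic WTP schedules. They therefore determine how large the errors of static valuation are, and for what share of the market.

Several questions remain. The proof uses responses at arbitrarily long horizons, which are small, so the attainable precision in finite samples may be low. Uncertain prices, corner solutions, longer memories and taxes that move consumers between steady states lie outside the theorem.

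## Appendix A. Proofs

**Proof of Lemma 2.1.** Since $A$ is positive definite and $\mathcal Z$ is convex, the solution $\Psi(x,y,p)$ of $W(x,\cdot,y)=p$ is unique and smooth. It satisfies $\|D_x\Psi\|+\|D_y\Psi\|\le\kappa$ and $\|D_p\Psi\|\le M$. Hence $z\mapsto(\Psi(z_{t-1},z_{t+1},p_t))_t$ is a contraction in the supremum norm. This holds on $\mathbb Z$, and on either half-line with a given boundary value.

The distances $\delta_t$ between the fixed points for $p$ and $\tilde p$ satisfy

$$
\delta_t\le\kappa\max(\delta_{t-1},\delta_{t+1})+M|p_t-\tilde p_t|. \tag{4}
$$

Iterating (4) gives the stated bound.

The half-line fixed point solves (1), by concavity and discounting. It is uniformly interior. If there were another optimum, convex combinations near the fixed point would be interior optima. They would solve (2), contradicting uniqueness of the fixed point. ∎

Write $G_{ts}(p)=-\partial z_t/\partial p_s$ and $\bar G=G_{00}(\bar p)$.

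**Lemma A.1.** *There are matrices $\Lambda_t(p)$, with $\|\Lambda_t\|\le\kappa$ and $\Lambda_t(\bar p)=\Lambda$, that have the following properties. Put $\Phi_{ts}=\Lambda_t\cdots\Lambda_{s+1}$ and $\Phi_{ss}=I$.*

*(a) $\beta^tG_{ts}=\beta^sG_{st}'$ for all $s,t$, and $G_{ts}=\Phi_{ts}G_{ss}$ for $t\ge s$. Each $G_{tt}$ is positive definite, and it and its inverse are uniformly bounded. Each $\Lambda_t$ is invertible for a habitual consumer and zero for a static one.*

*(b) Between paths $p$ and $\tilde p$, each of $z_t$, $\Lambda_t$ and $G_{tt}$ changes by $O(\Delta_t)$, uniformly across consumers, where $\Delta_t=\sum_s\kappa^{|t-s|}|p_s-\tilde p_s|$.*

*(c) For a given consumer, every derivative of positive order of $z_t$, $\Lambda_t$ or $G_{tt}$ with respect to prices at a fixed finite set of dates is $O(\kappa^{|t|})$.*

*Proof.* The implicit function theorem in $\ell^\infty$ gives $G=H^{-1}$, where

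$$
(Hx)_t=-B_tx_{t-1}+A_tx_t-\beta B_{t+1}'x_{t+1},
$$

with $A_t=A(z_{t-1},z_t,z_{t+1})$ and $B_t=B(z_t,z_{t-1})$. The Neumann series gives $\|H^{-1}\|_\infty\le M/(1-\kappa)$ and $G_{ts}=O(\kappa^{|t-s|})$. The array $(\beta^tH_{ts})$ is symmetric, so the same series gives the symmetry in (a). These facts also hold on half-lines.

Let $x$ be the bounded matrix solution of $(Hx)_i=0$ for $i\ge t$, with $x_{t-1}=I$. Then $\|x_i\|\le\kappa^{i-t+1}$. Define $\Lambda_t=x_t$. Uniqueness of bounded solutions gives $G_{ts}=\Phi_{ts}G_{ss}$ and

$$
(A_t-\beta B_{t+1}'\Lambda_{t+1})\Lambda_t=B_t. \tag{5}
$$

So $\Lambda_t$ is invertible when $B_t$ is. It vanishes when $B\equiv0$.

In the same way, $G_{t-1,t}=\Omega_tG_{tt}$ with $\|\Omega_t\|\le\kappa$. Row $t$ of $HG=I$ then gives

$$
G_{tt}^{-1}=A_t-\beta B_{t+1}'\Lambda_{t+1}-B_t\Omega_t.
$$

As the off-diagonal blocks of $H$ are scaled continuously to zero, $G_{tt}$ stays symmetric and invertible and ends at $A_t^{-1}$. It is therefore positive definite.

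Iterating (4) proves (b) for $z_t$, and hence for the coefficients of $H$. Let $x$ be either the solution above or column $t$ of $G$. Its change solves $H(x-\tilde x)=-(H-\tilde H)\tilde x$. The right side has supremum norm $O(\sup_i\Delta_i\kappa^{|i-t|})=O(\Delta_t)$. This proves (b).

The first derivatives of $z_t$ satisfy (c). Applying $H$ to a higher derivative of $z$ gives a sum of products of at least two lower derivatives. By induction this is $O(\kappa^{2|t|})$, and applying $G$ gives $O(\kappa^{|t|})$. For the solutions $x$ just used, repeated differentiation gives forcing terms of supremum norm $O(\kappa^{|t|})$, by induction and because $\kappa^{|i|}\kappa^{|i-t|}\le\kappa^{|t|}$. This proves (c). ∎

**Proof of Proposition 2.1.** At the steady state, put $\Gamma=A-\beta B'\Lambda$. Its inverse is the corner block of the half-line inverse of $H$, so $\Gamma$ is symmetric. By (5), $B=\Gamma\Lambda$ and $A=\Gamma+\beta\Lambda'\Gamma\Lambda$. Hence

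$$
\hat H(w):=A-w^{-1}B-\beta wB'=(I-\beta w\Lambda')\,\Gamma\,(I-w^{-1}\Lambda).
$$

The characteristic roots are therefore $\omega$.

For $\alpha=(a,b)$, we have $\omega^\alpha=\beta^{-|b|}\lambda^{a-b}$. Under (R1), the roots are distinct, and $\omega^\alpha$ is not a root when $|\alpha|\ge2$. Substituting (3) into (2) expresses $\hat H(\omega^\alpha)c_\alpha$ in terms of lower coefficients and derivatives of $u$ of order at most $|\alpha|+1$. This defines (3) recursively and proves the first claim.

Fix $\beta$. Each of the countably many relations excluded by (R1) confines $\Lambda$ to a proper algebraic set. To see this, clear denominators and multiply over all orderings of the eigenvalues. The polynomial map $(\Gamma,\Lambda)\mapsto(A,B)$ is between spaces of equal dimension, so it sends null sets to null sets. Also, $(A,B)$ is a surjective linear function of the Hessian of $u$. Thus (R1) holds almost everywhere.

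Now fix $|\alpha|\ge2$ and the derivatives of order at most $|\alpha|$. Then $c_\alpha$ is affine in the derivatives of order $|\alpha|+1$. Choose a real vector $g$ whose product with each first-order coefficient is non-zero. Adding a small multiple of $(g'(z-\bar z))^{|\alpha|+1}$ to $u(z,x)$ changes $\hat H(\omega^\alpha)c_\alpha$ by a non-zero multiple of $g$. The affine function is therefore non-constant, and its zero set is null. Fubini's theorem completes the proof. ∎

### Transmission through price episodes

A *cut* for a habitual consumer is a pair $(r,\rho)$ with $\kappa\rho<r<\rho$, such that every eigenvalue of $\Lambda$ has modulus below $\rho$ and none has modulus $r$. Let $\Pi$ be the spectral projection onto the eigenvalues of modulus above $r$. Define

$$
E_s(p)=\lim_{t\to\infty}\Lambda^{-t}\Pi\,\Phi_{ts}(p),\qquad
F_t(p)=\lim_{s\to-\infty}\Phi_{ts}(p)\Lambda^s\Pi,\qquad
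\tau(p)=E_0(p)F_0(p).
$$

The *transmission matrix* $\tau(p)$ acts on the range of $\Pi$. At the baseline, $E_0=F_0=\tau=\Pi$.

**Lemma A.2.** *(a) These limits exist, locally uniformly and with all derivatives with respect to any finite set of prices. The map $F_0(p)$ is injective on the range of $\Pi$. Shifting a policy by one date conjugates $\tau$ by $\Lambda^{\pm1}$.*

*(b) Fix policies $p^0,\ldots,p^m$ and an integer $j$. For large $n$, take integers $n_1,\ldots,n_m\in[n,n+m]$, with sum $N$. Let $\mathbf p$ superpose the deviations of these policies from $\bar p$, with $p^k$ delayed by $n_1+\cdots+n_k$ dates. Put*

$$
Q=\Lambda^{n_m}\tau(p^{m-1})\Lambda^{n_{m-1}}\cdots\tau(p^1)\Lambda^{n_1}\Pi .
$$

*Then, for any $q\ge\rho^m\sqrt{r/\rho}$,*

$$
G_{N+j,0}(\mathbf p)=F_j(p^m)\,Q\,E_0(p^0)\,G_{00}(p^0)+O(q^n), \tag{6}
$$

$$
F_{N+j}(\mathbf p)=F_j(p^m)\,Q\,\tau(p^0)+O(q^n). \tag{7}
$$

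*Suppose $\rho$ is common to a set of consumers, and that $r-\kappa\rho$ and the distances from their eigenvalue moduli to $r$ and $\rho$ are bounded away from zero. Then these errors, and the bounds on $E_s(p)$ and $F_t(p)$, are uniform over that set.*

*Proof.* Resolvent integrals on the circles of radii $r$ and $\rho$ give, for $i\ge0$,

$$
\Lambda^i=O(\rho^i),\qquad\Lambda^i(I-\Pi)=O(r^i),\qquad\Lambda^{-i}\Pi=O(r^{-i}).
$$

Cramer's rule makes these bounds uniform under the stated conditions.

By Lemma A.1(b), $\Lambda_i-\Lambda=O(\kappa^{|i|})$ for a fixed policy, and $\sum_i\|\Lambda_i(\mathbf p)-\Lambda\|$ is bounded independently of $n$. Expanding the product in the differences $\Lambda_i-\Lambda$ gives $\Phi_{ts}=O(\rho^{t-s})$ in both cases. For a fixed policy, Lemma A.1(c) and the product rule give the same bound for derivatives of $\Phi_{ts}$.

Telescoping yields

$$
E_0=\Pi+\sum_{i\ge1}\Lambda^{-i}\Pi(\Lambda_i-\Lambda)\Phi_{i-1,0},\qquad
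F_0=\Pi+\sum_{i\le0}\Phi_{0i}(\Lambda_i-\Lambda)\Lambda^{i-1}\Pi. \tag{8}
$$

The terms and their derivatives are $O((\kappa\rho/r)^{|i|})$, which proves convergence. Other dates are treated in the same way.

For the shifted policy $p^{(s)}_t=p_{t+s}$, the definitions give $E_0(p^{(s)})=\Lambda^sE_s(p)$ and $F_0(p^{(s)})=F_s(p)\Lambda^{-s}$. Since $E_sF_s=\tau$, the conjugation claim follows. By (8), $F_0(p^{(s)})\to\Pi$ as $s\to-\infty$. So $F_s(p)$ is injective on the range of $\Pi$ for very negative $s$. The same then holds for $F_0=\Phi_{0s}F_s$.

For (b), first observe that, for a fixed policy,

$$
\Phi_{t0}=\Lambda^tE_0+O(r^t),\qquad \Phi_{j,-t}=F_j\Lambda^t+O(r^t). \tag{9}
$$

Indeed, the tail of (8) gives $\Pi\Phi_{t0}-\Lambda^tE_0=O((\kappa\rho)^t)$, while

$$
(I-\Pi)\Phi_{t0}=\Lambda^t(I-\Pi)+\sum_{i=1}^t\Lambda^{t-i}(I-\Pi)(\Lambda_i-\Lambda)\Phi_{i-1,0}=O(r^t).
$$

The second estimate in (9) is the same calculation with the products reversed.

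Split $\Phi_{N+j,0}(\mathbf p)$ at the midpoints of the $m$ gaps. On the piece containing episode $k$, replace each factor by its value under that episode alone. Each factor changes by $O(\kappa^{n/2})$, so the total error is $O(n\kappa^{n/2}\rho^{mn})$. Next apply (9) on each side of each episode. This adds an error $O((r/\rho)^{n/2}\rho^{mn})$. Since $\kappa<r/\rho$,

$$
\Phi_{N+j,0}(\mathbf p)=F_j(p^m)\,Q\,E_0(p^0)+O(q^n).
$$

Finally, $G_{00}(\mathbf p)-G_{00}(p^0)=O(\kappa^n)$. For $i\le0$, we have $\Lambda_i(\mathbf p)-\Lambda_i(p^0)=O(\kappa^{n+|i|})$. Comparing the series (8) term by term gives $F_0(\mathbf p)-F_0(p^0)=O(\kappa^n)$. Multiplying the last display on the right by $G_{00}(\mathbf p)$ or $F_0(\mathbf p)$ proves (6) and (7). ∎

### Transmission determines the type

Sternberg's (1958) theorem states that a $C^\infty$ local diffeomorphism is $C^\infty$-conjugate to its derivative near a fixed point if its eigenvalues satisfy $\omega^\alpha\ne\omega_l$ for all $l$ and all $|\alpha|\ge2$.

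For a regular consumer, it applies to the map $(z_0,z_1)\mapsto(z_1,z_2)$ defined by (2) at the price $\bar p$. Pairs near $(\bar z,\bar z)$ thus have coordinates $(\zeta,\eta)$ in which this map is

$$
(\zeta,\eta)\mapsto(\lambda\zeta,(\beta\lambda)^{-1}\eta),\qquad \lambda=\operatorname{diag}(\lambda_1,\ldots,\lambda_d).
$$

Non-real roots give conjugate pairs of coordinates. Derivatives in complex directions are defined by linearity.

Write $z_0=K(\zeta,\eta)$ and $K_j(\zeta,\eta)=K(\lambda^j\zeta,(\beta\lambda)^{-j}\eta)$. The Taylor coefficients of $K$ are the $c_\alpha$. For each $k$ and all $\zeta$ near zero, the sequences

$$
\begin{aligned}
&\big(\partial_\zeta^aK_j(\zeta,0)\big)_{j\ge0},&&1\le|a|\le3d^2+2,\\
&\big(\partial_{\eta_k}\partial_\zeta^aK_j(\zeta,0)\big)_{j\ge0},&&1\le|a|\le3d^2+1,
\end{aligned} \tag{10}
$$

are jointly linearly independent. At $\zeta=0$ they are geometric sequences, with non-zero coefficients by (R2) and distinct ratios by (R1). Independence persists nearby because finitely many entries witness it.

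Call a policy *past* if $p_t=\bar p$ for $t>0$ and $z_0(p)$ is close enough to $\bar z$ for these coordinates and this independence to apply. Every policy becomes past when shifted early enough. For a past policy $\eta=0$, and $\zeta$ and $z_0$ are smooth invertible functions of one another.

**Lemma A.3.** *Take a regular consumer and a cut. Let $\xi\neq0$ satisfy $\xi'\Lambda=\lambda_k\xi'$ with $|\lambda_k|>r$, and let $v\ne0$ lie in the complexified range of $\Pi$. Put $T(p)=\xi'\tau(p)v$. At every past policy and for every $j\ge0$,*

$$
\beta^{-j}\nabla_{p_j}T=e\,\partial_{\eta_k}D_\zeta K_j[x]+D^2_\zeta K_j[x,y]+D_\zeta K_j[w], \tag{11}
$$

*with derivatives evaluated at $(\zeta,0)$. Here $e\ne0$ is a constant. The vectors $x\ne0$, $y$ and $w$ do not depend on $j$, and are smooth in any finite set of prices at dates $t\le0$. In particular, $T$ is not identically zero.*

*Proof.* Take $s<0$ and $t>\max(j,1)$. Let $\partial_1$ differentiate with respect to $p_s$ in the direction $-\bar G^{-1}\Lambda^sv$. Let $\partial_2$ differentiate with respect to $p_t$ in the direction $(\beta\lambda_k)^{-t}\xi$. Put

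$$
T^{ts}=\lambda_k^{-t}\xi'\partial_1z_t=\lambda_k^{-t}\xi'\Phi_{t0}\,\Phi_{0s}G_{ss}\bar G^{-1}\Lambda^sv.
$$

The matrix $G_{ss}-\bar G$ and its derivatives are $O(\kappa^{|s|})$. By Lemma A.2(a), $T^{ts}\to T$ with derivatives as $s\to-\infty$ and $t\to\infty$. The symmetry in Lemma A.1(a) gives $\nabla_{p_j}T^{ts}=\beta^j\partial_1\partial_2z_j$. Therefore

$$
\partial_1z_j\to F_jv,\qquad
\partial_2z_j\to-\beta^{-j}G_{jj}E_j'\xi,\qquad
\partial_1\partial_2z_j\to\beta^{-j}\nabla_{p_j}T. \tag{12}
$$

Taking $j=0,1$ shows that the corresponding derivatives of $(\zeta,\eta)$ converge to smooth limits. Let $x$, $y$ and $w$ be the limits of $\partial_1\zeta$, $\partial_2\zeta$ and $\partial_1\partial_2\zeta$.

It remains to find the derivatives of $\eta$. Prices are at baseline after date $t$, so the pair $(z_t,z_{t+1})$ has $\eta$-coordinate zero. By the implicit function theorem, this condition can be written as

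$$
(\beta\lambda)^{-(t-1)}\eta=J(\lambda^{t-1}\zeta,p_t),
$$

where $J$ is smooth, does not depend on $t$, and satisfies $J(\cdot,\bar p)=0$. Differentiation gives, for some constants $e_l$,

$$
\partial_1\eta=0,\qquad
\partial_2\eta_l=(\lambda_l/\lambda_k)^t\big(e_l+O(\kappa^t)\big),\qquad
\partial_1\partial_2\eta_l=O\big(|\lambda_l/\lambda_k|^t\kappa^t\big).
$$

The error terms vanish because $\kappa|\lambda_l|<\kappa\rho<|\lambda_k|$. For $l\ne k$, the sequence $\partial_2\eta_l$ converges and $\lambda_l/\lambda_k\ne1$, so its limit is zero. For $l=k$, the limit is $e:=e_k$. Applying the chain rule to $z_j=K_j(\zeta,\eta)$ proves (11).

We have $x\ne0$ because $F_0v\ne0$. If $e$ were zero, the limit of $\partial_2z_j$ at the baseline would be $D_\zeta K_j(0,0)[y]$, which decays in $j$. By (12) this limit is $-(\beta\lambda_k)^{-j}\bar G\xi$, which does not decay. So $e\ne0$. Independence of the sequences (10) now shows that (11) is a non-zero sequence. ∎

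**Lemma A.4.** *Take two regular consumers, each with a cut for which $\Pi\ne0$. Suppose $\tilde\tau(p)=S\tau(p)S^{-1}$ for every policy, where $S$ is a fixed isomorphism between the ranges of $\Pi$ and $\tilde\Pi$. Then the two consumers have the same type.*

*Proof.* Choose $T$ as in Lemma A.3 for the first consumer. By hypothesis, it is also a linear combination of such functions for the second.

*Step 1: the consumers remember the same features of the past.* I claim that, at every policy,

$$
\tilde G_{tt}^{-1}\tilde G_{ti}=G_{tt}^{-1}G_{ti}\qquad(i\le t). \tag{13}
$$

Let $\delta p$ be a finitely supported price variation at dates up to $t$, with $\delta\tilde z_t=0$. It suffices to show that $\delta z_t=0$. Equation (13) then follows on taking $\delta p_i=b$ and $\delta p_t=-\tilde G_{tt}^{-1}\tilde G_{ti}b$ for $i<t$.

Shift dates so that $t<0$ and the policy is past for both consumers. Then $\delta\tilde z_0=\tilde\Phi_{0t}\delta\tilde z_t=0$. Suppose $\delta z_t\ne0$, so that $\delta z_0\ne0$. Since $\tilde G_{00}$ is invertible, adjusting $p_0$ gives a smooth curve of past policies, tangent to $\delta p$, along which $\tilde z_0$ is constant.

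Consider the sequence $g=(\nabla_{p_j}T)_{j\ge0}$ along this curve. Apply (11) for the second consumer. Since $\tilde\zeta$ is constant, $g$ stays in a fixed space of dimension at most $d^2+d(d+1)/2+d\le3d^2$. Its derivatives of orders $0,\ldots,3d^2$ are therefore linearly dependent.

Now apply (11) for the first consumer, for whom $\dot\zeta\ne0$. The $l$th derivative of $\beta^{-j}g_j$ equals

$$
e\,\partial_{\eta_k}D_\zeta^{\,l+1}K_j[x,\dot\zeta,\ldots,\dot\zeta]
$$

plus a combination of the sequences $\partial_{\eta_k}\partial^a_\zeta K_j$ with $1\le|a|\le l$ and $\partial^a_\zeta K_j$ with $1\le|a|\le l+2$. A symmetric product of non-zero vectors is non-zero. Each derivative thus involves a member of (10) that is absent from all lower derivatives. The derivatives of orders $0,\ldots,3d^2$ are therefore independent. This contradiction proves (13).

*Step 2: early responses are proportional.* Consider policies that equal $\bar p$ at all dates $t<0$, with $z_0$ and $\tilde z_0$ near their steady states. For $i\le0$, earlier consumption is a smooth function $z_i=X_i(z_0)$. By symmetry, $G_{00}^{-1}G_{0i}=\beta^iDX_i'$. So (13) becomes

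$$
\tilde\beta^iD\tilde X_i(\tilde z_0)=\beta^iDX_i(z_0).
$$

Differentiating with respect to any price at a date $j\ge0$ gives, for every vector $b$,

$$
\tilde\beta^iD^2\tilde X_i[\delta\tilde z_0,b]=\beta^iD^2X_i[\delta z_0,b]\qquad(i\le0). \tag{14}
$$

The family $(X_i)_{i\le0}$ is a reparametrisation of $(K_i(0,\eta))_{i\le0}$. By the argument for (10), its first and second partial derivatives are jointly independent near the steady state. This property is preserved by changes of coordinates. Hence the map $a\odot b\mapsto(D^2X_i[a,b])_{i\le0}$ is injective on symmetric tensors.

Put $R=G_{00}\tilde G_{00}^{-1}$. Varying $p_0$ so that $\delta\tilde z_0=a$ gives $\delta z_0=Ra$. The left side of (14) is symmetric in $a$ and $b$, so

$$
Ra\odot b=Rb\odot a\quad\text{for all }a,b.
$$

For independent $a$ and $b$, unique factorisation of products of linear forms makes $Rb$ proportional to $b$. Thus $R=I/\gamma$ for a scalar $\gamma$; this is automatic when $d=1$. Positive definiteness gives $\gamma>0$.

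The left side of (14) is therefore $\beta^iD^2X_i[\delta\tilde z_0/\gamma,b]$. By injectivity, $\delta\tilde z_0=\gamma\,\delta z_0$ for variations at every date $j\ge0$. Together with (13), this gives

$$
\tilde G_{0j}=\gamma G_{0j}\quad\text{for all }j\in\mathbb Z. \tag{15}
$$

*Step 3: the factor is constant.* At the baseline, (15) gives $\gamma=\tilde\sigma/\sigma$. Since $G_{01}=\beta G_{0,-1}'\ne0$ there, it also gives $\tilde\beta=\beta$.

Fix any policy. After a shift, Step 2 applies at every sufficiently negative date $i$. So $\tilde G_{ij}=\gamma_iG_{ij}$ for all $j$. Symmetry and invertibility of the blocks $G_{ij}$ make these $\gamma_i$ equal. Letting $i\to-\infty$ shows that their common value is $\gamma=\tilde\sigma/\sigma$.

For any $t$ and sufficiently negative $i$, symmetry gives $\tilde G_{ti}=\gamma G_{ti}$. Then (13) gives $\tilde G_{tt}=\gamma G_{tt}$. Using (13) and symmetry once more yields $\tilde G=\gamma G$. Integrating from $\bar p$ shows that the normalised demands agree. ∎

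### The main theorem and its corollaries

**Proof of Theorem 2.1.**

**(B) ⇒ (A).** The contribution of habitual consumers to $Z(p)-Z(\bar p)$ is $\int\hat z(p)\,d\nu_\mu$.

**(A) ⇒ (B).** It suffices to prove the final statement of the theorem. The claim about static consumers then follows by subtraction.

Call a policy *rational* if its deviations from $\bar p$ have rational coordinates. By continuity, a type is determined by $\beta$ and the values of $\hat z$ at the countably many rational policies. Types therefore lie in a standard Borel space. Since $G/\sigma$ is obtained by differentiating normalised demand, it and the matrices $\Lambda_t$ are Borel functions of the type.

Put $\nu=\nu_\mu-\nu_{\tilde\mu}$, and suppose $\nu\ne0$. Borel images of standard Borel spaces are universally measurable. We may therefore work on a Borel set of full $|\nu|$-measure that consists of types of regular consumers. Static consumers do not respond to past prices, so at every policy

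$$
\int\sigma^{-1}G_{t0}(p)\,d\nu=0\qquad(t>0). \tag{16}
$$

*Step 1: select the most persistent types.* Let $\mathcal K$ be the support of the distribution of $\Lambda$ under $|\nu|$. It is compact. Let $\rho_*>0$ be the largest spectral radius on $\mathcal K$. Let $m\ge1$ be the largest number of eigenvalues of modulus $\rho_*$, counted with multiplicity, of any matrix in $\mathcal K$.

By compactness, there is $\varepsilon>0$, with $\kappa<1-2\varepsilon$, such that no matrix in $\mathcal K$ has more than $m$ eigenvalues of modulus at least $(1-2\varepsilon)\rho_*$. Choose $\rho>\rho_*$ so close to $\rho_*$ that

$$
\kappa\rho<(1-2\varepsilon)\rho_*,\qquad q:=\rho^m\sqrt{1-\varepsilon}<\rho_*^m.
$$

Take $d+1$ equally spaced points spanning $[(1-2\varepsilon)\rho_*,(1-\varepsilon)\rho_*]$. For each type, let $r$ be the first of these whose distance from all $d$ eigenvalue moduli is at least $\varepsilon\rho_*/(2d)$. This is a Borel choice of cut for which Lemma A.2 holds uniformly, and $\operatorname{rank}\Pi\le m$.

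Where the rank is $m$, let $D$ be the determinant of $\Lambda$ on the range of $\Pi$. It is real. Define

$$
L=\{\theta:\operatorname{rank}\Pi=m,\ |D|>q\}.
$$

This set includes every type whose $\Lambda$ is near a matrix in $\mathcal K$ with $m$ eigenvalues of modulus $\rho_*$. Hence $|\nu|(L)>0$.

*Step 2: obtain a real moment problem.* For policies $p^1,\ldots,p^{m-1}$, write $\tau_a=\tau(p^a)$. Summing over permutations $\pi$ of $\{1,\ldots,m\}$, define

$$
C_n=\sum_\pi\operatorname{sgn}(\pi)\,\Lambda^{n+\pi(m)}\tau_{m-1}\cdots\tau_1\Lambda^{n+\pi(1)}\Pi .
$$

Call $C=C_0$ an *alternant*. When $m=1$, it is $\Lambda\Pi$.

By (R1), the eigenvalues are distinct. Let $\Pi_k$ be the eigenprojections that make up $\Pi$. Then

$$
C_n=\sum_{k_1,\ldots,k_m}\det\big(\lambda_{k_a}^{\,n+b}\big)_{a,b=1}^m\ \Pi_{k_m}\tau_{m-1}\cdots\tau_1\Pi_{k_1}. \tag{17}
$$

Only terms with distinct indices survive. Thus $C_n=0$ if $\operatorname{rank}\Pi<m$, and $C_n=D^nC$ if $\operatorname{rank}\Pi=m$.

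Insert (6) into (16), with $p^0=\bar p$, $p^m=p$ and $n_a=n+\pi(a)$. Sum over $\pi$ with signs. Writing $\hat G=\bar G/\sigma$, we obtain

$$
\int_{\operatorname{rank}\Pi=m}D^n\,F_j(p)\,C\,\hat G\,d\nu=O(q^n).
$$

A finite signed measure on $[-1,1]$ whose moments are $O(q^n)$ vanishes outside $[-q,q]$. Indeed, the moment series continues its Cauchy transform holomorphically to $\{|w|>q\}$, and Stieltjes inversion gives the claim. Applying this entry by entry yields

$$
\int_L\varphi(D)\,F_j(p)\,Y\,C\,\hat G\,d\nu=0 \tag{18}
$$

with $Y=\Pi$, for every bounded Borel $\varphi$, integer $j$, policy $p$ and alternant $C$.

*Step 3: generate an algebra.* Suppose (18) holds for a bounded matrix function $Y$. Replace $(p,j)$ by the pair $(\mathbf p,N+j)$ of Lemma A.2, again with $p^m=p$ and $n_a=n+\pi(a)$. Replace $\varphi(D)$ by $\varphi(D)D^{-n}$, and sum over $\pi$ with signs. By (7),

$$
\int_L\varphi(D)\Big[F_j(p)\,C^*\tau(p^0)+O\big((q/|D|)^n\big)\Big]Y\,C\,\hat G\,d\nu=0,
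$$

where the alternant $C^*$ and the policy $p^0$ are arbitrary. By dominated convergence, (18) also holds for $C^*\tau(p^0)Y$.

Hence (18) holds for every $Y$ in the real algebra $\mathcal A$ generated by $\Pi$ and the functions $C^*\tau(p^0)$, with all policies rational. This algebra has countable dimension.

At each type in $L$, the values of $\mathcal A$ comprise all endomorphisms of the range of $\Pi$. This is immediate for $m=1$. For $m\ge2$, work in an eigenbasis, and let $V$ be the complex span of the matrices $\tau(p)$ with $p$ rational.

By Lemma A.3 and continuity, each matrix entry is non-zero somewhere on $V$. By Lemma A.2(a), $V$ is invariant under conjugation by $\Lambda$. By (R1), the ratios $\lambda_k/\lambda_l$ with $k\ne l$ differ from each other and from 1. So $V$ contains every off-diagonal matrix unit $U_{kl}$.

Alternants are multilinear in the $\tau_a$. For any ordering $k_1,\ldots,k_m$, substituting $\tau_a=U_{k_{a+1}k_a}$ in (17) gives a non-zero multiple of $U_{k_mk_1}$. The complex span of the alternants thus contains all off-diagonal units. These generate the full complex matrix algebra, and the claim over the reals follows by counting dimensions.

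*Step 4: separate the types.* Let $\mathcal F$ be the set of real functions $f$ on $L$ with $f\Pi\in\mathcal A$. It is an algebra of bounded Borel functions, contains the constants, and has countable dimension. I claim that it separates points.

Take distinct $\theta,\tilde\theta\in L$. The pairs $(Y(\theta),Y(\tilde\theta))$, for $Y\in\mathcal A$, form a subalgebra of $M_m(\mathbb R)\times M_m(\mathbb R)$ that projects onto both factors. Since $M_m(\mathbb R)$ is simple, this subalgebra is either the whole product or the graph of an automorphism.

Every such automorphism is conjugation by some matrix $S$. In the graph case, we have $\tilde C=SCS^{-1}$ and $\tilde C\tilde\tau(p)=SC\tau(p)S^{-1}$. Hence

$$
\tilde C\big(\tilde\tau(p)-S\tau(p)S^{-1}\big)=0
$$

for all alternants and policies that are rational. By Step 3, these alternants have no common kernel on the range of $\tilde\Pi$. So $\tilde\tau=S\tau S^{-1}$ at rational policies, and by continuity at all policies. Lemma A.4 then gives $\theta=\tilde\theta$, a contradiction.

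The subalgebra is therefore the whole product. Formanek's (1972) theorem provides a polynomial in non-commuting variables, with zero constant term, whose values on $M_m(\mathbb R)$ are all scalar matrices and are not all zero. Choose its arguments in $\mathcal A$ so that they give a non-zero value at $\theta$ and all vanish at $\tilde\theta$. The result is $f\Pi$, where $f\in\mathcal F$ and $f(\theta)\ne0=f(\tilde\theta)$. This proves the claim.

A countable separating family of Borel functions on a standard Borel space generates its Borel $\sigma$-field, by the Lusin–Souslin theorem (Kechris, 1995, Theorem 15.1). Take $\varphi=1$, $j=0$, $p=\bar p$ and $Y=f\Pi$ in (18). This gives

$$
\int_Lf\,C\hat G\,d\nu=0\qquad\text{for all } f\in\mathcal F.
$$

The functional monotone class theorem extends the identity to all bounded Borel $f$. Hence $C\hat G=0$ almost everywhere on $L$ with respect to $|\nu|$, simultaneously for the countably many alternants of rational policies.

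At every type in $L$, however, $\hat G$ is invertible and one of these alternants is non-zero. So $|\nu|(L)=0$, contradicting Step 1. Therefore $\nu=0$. ∎

**Proof of Corollary 3.1.** Fix a policy $p$, and choose dates $t_n\to\infty$ as in the definition of richness. By Lemmas 2.1 and A.1(b), sales at date $t_n$ differ from $Z(p)$ by $O(\kappa^{t_n}+1/n+\kappa^n)$. The data therefore determine $Z$, and Theorem 2.1 applies. ∎

**Proof of Corollary 3.2.** The total size of all consumers is $-\operatorname{tr}(\partial Z/\partial p_0)(\bar p)$. The total size of habitual consumers is the mass of $\nu_\mu$. Both $\mathrm{Err}(p)/\sigma$ and $\mathrm{DWL}(p)/\sigma$ are functions of the type. Their integrals against $\nu_\mu$ give the corresponding totals. ∎

**Proof of Corollary 3.3.** For the first claim, compare $\mu$ with a static population. The final statement of Theorem 2.1 gives $\nu_\mu=0$. For the second, the theorem shows that $\nu_\mu$ is concentrated on one type and that total static demand is constant. Since every consumer has positive size, static consumers have measure zero. ∎
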